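\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Worst-case mixing of affine random walks]{Worst-case mixing times for affine random walks over ergodic integer matrices}
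\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the random walk $X_{t+1}=AX_t+B_{t+1}$ on $(\Z/n\Z)^d$, where $A$ is a nonsingular integer matrix with no root of unity among its eigenvalues. We show that it mixes in $O(\log n\log\log n)$ steps for every admissible modulus, with no assumption of hyperbolicity or of invertibility over $\Z$. For $A\in\GL_d(\Z)$, this order is attained along a sequence of moduli if and only if the characteristic polynomial has an irreducible factor with no root on the unit circle. This answers a question of Hildebrand and McCollum and proves two conjectures of Dubail and Massouli\'e. For a Salem number of degree four, the worst-case mixing time is $o(\log n\log\log n)$ but not $O(\log n)$.
\end{abstract}
\maketitle

\section{Introduction}
The random walk $X_{t+1}=2X_t+B_{t+1}$ modulo $n$ was introduced by Chung, Diaconis and Graham \cite{CDG} in connection with random number generators. It has become a basic example of a Markov chain accelerated by a deterministic map (see \cite{CD}). For increments uniform on $\{-1,0,1\}$, they proved that $O(\log n\log\log n)$ steps bring it close to uniform for every odd $n$, and that this order is needed for $n=2^k-1$. For almost all odd $n$ the order is $\log n$, and the cutoff was located by Eberhard and Varj\'u \cite{EV}.

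The counterpart in higher dimension is the walk
\begin{equation}\label{walk}
X_0=0,\qquad X_{t+1}=AX_t+B_{t+1}\pmod n
\end{equation}
on $(\Z/n\Z)^d$, where $A$ is a nonsingular integer matrix and the $B_t$ are independent with a common law $\mu$ on $\Z^d$. It includes noisy linear recurrences of any order. Its study began with Asci \cite{Asci1}. Hildebrand and McCollum \cite{HM} and Asci \cite{Asci2} proved that $O((\log n)^2)$ steps suffice if $A$ is \textit{hyperbolic}, that is, has no eigenvalue of modulus one. They also showed that a power of $n$ is needed in the presence of an eigenvalue which is a root of unity. In \cite[Section 6]{HM} it is asked whether $(\log n)^2$ can be lowered to $\log n\log\log n$.

After special cases due to Asci and to Klyachko \cite{Kly}, Dubail and Massouli\'e \cite{DM} obtained this bound for hyperbolic $A\in\GL_d(\Z)$, by means of Markov partitions. They conjectured that the condition $\det A\neq0$ is enough in place of invertibility over $\Z$ \cite[Remark 2]{DM}. They also conjectured that the bound $O(\log n)$, which they prove for almost all $n$, does not hold for all $n$ \cite[Remark 5]{DM}. Matrices having eigenvalues of modulus one but no root of unity, such as the companion matrices of Salem numbers, are covered by none of these bounds.

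In this paper we prove both conjectures and treat the remaining matrices. Call $A$ \textit{ergodic} if $\det A\ne0$ and no eigenvalue is a root of unity. A \textit{factor} of $A$ is a monic irreducible factor over $\Q$ of its characteristic polynomial, and a factor is \textit{hyperbolic} if it has no root on the unit circle. Throughout, $\mu$ is finitely supported and \textit{non-degenerate}: the smallest $A$-invariant subgroup $H\le\Z^d$ containing $\operatorname{supp}\mu-\operatorname{supp}\mu$ has finite index $h$. A modulus $n$ is \textit{admissible} if it is coprime to $h\det A$. We denote by $\Delta_n(t)$ the total variation distance between the law of $X_t$ and the uniform law, and put $\tmix(n)=\min\{t:\Delta_n(t)\le1/4\}$.

\begin{theorem}\label{theorem1}
Let $A$ be ergodic. There exists $C=C(A,\mu)$ such that, for all sufficiently large admissible $n$,
\[
\Delta_n(t)\le(\log n)^{-1/2}\qquad\text{whenever }t\ge C\log n\log\log n.
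\]
\end{theorem}

Eigenvalues on the unit circle turn out to improve this bound. Let $\log^*n$ be the number of times the logarithm must be applied to $n$ to reach a value at most $1$.

\begin{theorem}\label{theorem2}
Let $A$ be ergodic with no hyperbolic factor. There exists $C=C(A,\mu)$ such that, for all sufficiently large admissible $n$,
\[
\Delta_n(t)\le(\log n)^{-1/2}\qquad\text{whenever }t\ge C\,\frac{\log n\log\log n}{2^{\log^*n}}.
\]
\end{theorem}

In the presence of a hyperbolic factor there is in general no such gain. We write $\hmu(x)=\sum_b\mu(b)e^{2\pi i\langle b,x\rangle}$ for $x\in\R^d$.

\begin{theorem}\label{theorem3}
Let $A$ be ergodic with a hyperbolic factor $f$. Suppose that $f(0)=\pm1$, or that $\hmu$ has no zeros. Then there exist $c>0$ and an infinite sequence of admissible moduli along which
\[
\Delta_n\big(\floor{c\log n\log\log n}\big)\longrightarrow1.
\]
\end{theorem}

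The condition $f(0)=\pm1$ is automatic for $A\in\GL_d(\Z)$, so in the setting of \cite{DM} the conclusion holds for every non-degenerate $\mu$. Some condition is needed in general: for $A=2$ and $\mu$ uniform on $\{0,1\}$, the walk mixes in $O(\log n)$ steps for all odd $n$. Our last theorem limits the gain in Theorem \ref{theorem2}.

\begin{theorem}\label{theorem4}
Let $A$ be ergodic with a factor having exactly two roots on the unit circle. Put $\gamma=1-\log2/\log3=0.369\ldots$ Then there exist $c>0$ and an infinite sequence of admissible moduli along which
\[
\Delta_n\big(\floor{c\log n\,(\log\log n)^{\gamma}}\big)\longrightarrow1.
\]
\end{theorem}

\begin{cor}\label{cor}
Let $A\in\GL_d(\Z)$ be ergodic. The upper limit, over admissible $n$, of $\tmix(n)/(\log n\log\log n)$ is finite, and it is positive if and only if $A$ has a hyperbolic factor. If $d$ is odd or $d\le4$, then $\tmix(n)/\log n$ is unbounded.
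\end{cor}

For instance, let $\epsilon_t$ be uniform on $\{-1,0,1\}$. The Fibonacci walk $Y_{t+2}=Y_{t+1}+Y_t+\epsilon_t$ of \cite{CD} has worst-case mixing time of order exactly $\log n\log\log n$. The walk $Y_{t+4}=Y_{t+3}+Y_{t+2}+Y_{t+1}-Y_t+\epsilon_t$, attached to the Salem number $1.722\ldots$, is strictly faster in the worst case, but its mixing time is still not $O(\log n)$. We do not determine the exact worst-case order when there is no hyperbolic factor. In particular, we do not know whether it can be $\log n$ when every factor has at least four roots on the unit circle.

The proofs follow the Fourier scheme of \cite{CDG}, including their second moment test. Markov partitions are replaced by a Liouville inequality of the type used by Garsia \cite{Garsia} and Katznelson \cite{Katz}. The dichotomy reflects the known absence of homoclinic points for irreducible non-hyperbolic automorphisms (see \cite{LS}). Estimates of $\log^*$ type for Salem numbers were obtained by Marshall-Maldonado and Solomyak \cite{MS}, adapting \cite{BS}. Lemma \ref{quiet} is an estimate of that kind, with a cost that doubles at each scale. The problem behind Theorem \ref{theorem4}, making the contribution of one pair of unimodular conjugates small at low cost, also arises in the recent work on quartic Salem Bernoulli convolutions \cite{OAI,CFMZ}. We prove in full the version that we need.

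Section 2 collects the facts we use about Fourier transforms, integer matrices and exponential sums. Section 3 explains the strategy informally. The upper bounds are proved in Section 4 and the lower bounds in Section 5. The Appendix contains the construction of the sparse polynomials used for Theorem \ref{theorem4}.

\section{Background}
From now on $A$ is ergodic and $T=A^{\top}$. We write $e(u)=e^{2\pi iu}$, $\abs{\cdot}$ for the Euclidean and operator norms, and $\norm{x}$ for the distance from $x$ to the nearest integer point. The letters $c,C$ denote positive constants, which may change from line to line and never depend on the modulus.

\subsection{Affine random walks}
The characters of $(\Z/n\Z)^d$ are indexed by $\Xi_n=\frac1n\Z^d/\Z^d$. If $n$ is admissible, both $T$ and multiplication by $h$ permute $\Xi_n\setminus\{0\}$. The uniform law is then stationary, so $\Delta_n(t)$ is non-increasing in $t$. Solving \eqref{walk} gives
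\begin{equation}\label{product}
\E\,e(\langle\xi,X_t\rangle)=\prod_{j=0}^{t-1}\hmu(T^j\xi),\qquad\xi\in\Xi_n.
\end{equation}
The upper bound lemma of Diaconis and Shahshahani \cite[Chapter 3]{Diaconis} states that
\begin{equation}\label{UBL}
4\Delta_n(t)^2\le\sum_{\xi\in\Xi_n\setminus\{0\}}\abs{\E\,e(\langle\xi,X_t\rangle)}^2.
\end{equation}

\begin{lemma}\label{fourier}
There exists $c_1>0$ such that, for every admissible $n$ and all $m,L\ge1$,
\[
4\Delta_n(mL+d)^2\le\sum_{\xi\in\Xi_n\setminus\{0\}}\exp\Big(-c_1m\sum_{j=0}^{L-1}\norm{T^j\xi}^2\Big).
\]
\end{lemma}
\begin{proof}
Since $1-\cos2\pi u\ge8\norm{u}^2$, we have
\[
1-\abs{\hmu(x)}^2\ge8\sum_{b,b'}\mu(b)\mu(b')\norm{\langle b-b',x\rangle}^2.
\]
By the Cayley--Hamilton theorem, $H$ is generated by the vectors $A^i(b-b')$ with $b,b'\in\operatorname{supp}\mu$ and $0\le i<d$. As $h\Z^d\subset H$, it follows that
\[
\sum_{i=0}^{d-1}\big(1-\abs{\hmu(T^ix)}^2\big)\ge c\norm{hx}^2\qquad(x\in\R^d).
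\]
Apply this at $x=T^j\xi$ for $0\le j<mL$ and use $u\le e^{-(1-u)}$. For $t=mL+d$, the squared modulus of \eqref{product} is then at most $\prod_{a=0}^{m-1}F(T^{aL}h\xi)$, where $F(\xi)=\exp(-c_1\sum_{j<L}\norm{T^j\xi}^2)$ and $c_1=c/d$. This product is at most $\frac1m\sum_aF(T^{aL}h\xi)^m$. Sum over $\xi\ne0$ and use \eqref{UBL}.
\end{proof}

If $B$ has law $\mu$, the variance of $e(\langle B,x\rangle)$ is at most $C\norm{x}^2$. By the Cauchy--Schwarz inequality for covariances,
\begin{equation}\label{covariance}
1-\abs{\hmu(x)}^2\le C\norm{x}^2,\qquad
\big|\hmu(x-y)-\hmu(x)\overline{\hmu(y)}\big|\le C\norm{x}\,\norm{y}.
\end{equation}

\subsection{Ergodic integer matrices}
Write $\R^d=E^s\oplus E^c\oplus E^u$ for the splitting according to the eigenvalues of $T$ of modulus less than, equal to, and greater than one. Let $\pi_s,\pi_c,\pi_u$ be the corresponding projections. Their entries are algebraic numbers. Fix $\rho\in(0,1)$ such that
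\begin{equation}\label{rho}
\abs{T^j\pi_s}+\abs{T^{-j}\pi_u}\le C\rho^j\qquad(j\ge0).
\end{equation}

By Kronecker's theorem, every factor of $A$ has a root of modulus greater than one. If a factor $f$ has a root $\beta$ on the unit circle, then $\beta^{-1}=\overline\beta$ is also a root, so the roots of $f$ are permuted by inversion. Hence $f(0)=\pm1$ and $\deg f$ is even and at least $4$. Thus $A$ has a hyperbolic factor when $d$ is odd. When $d\le4$, it has either a hyperbolic factor or a quartic factor with exactly two roots on the unit circle. Corollary \ref{cor} therefore follows from the four theorems.

\begin{lemma}[compare \cite{Garsia,Katz}]\label{liouville}
For every nonzero $w\in\Z^d$ we have $\abs{\pi_uw}\ge c\abs{w}^{1-d}$. If $A$ has no hyperbolic factor, then also $\abs{\pi_cw}\ge c\abs{w}^{1-d}$.
\end{lemma}
\begin{proof}
Let $\pi$ be the projection in question. Let $P$ be the minimal polynomial of $w$ under $T$, which is one of the finitely many monic divisors of the characteristic polynomial. Let $f$ be an irreducible factor of $P$ and put $w'=(P/f)(T)w$. This is an integer vector with minimal polynomial $f$.

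For each root $\alpha$ of $f$, put $f_\alpha(x)=f(x)/(x-\alpha)$ and $z_\alpha=f_\alpha(T)w'$. The vectors $T^iw'$, $0\le i<\deg f$, are linearly independent, so $z_\alpha\neq0$. It is an eigenvector for $\alpha$ with coordinates in $\Z[\alpha]$, and $\abs{z_\alpha}\le C\abs{w}$. By hypothesis we can choose a root $\alpha$ with $\pi z_\alpha=z_\alpha$, and then $\abs{z_\alpha}\le C\abs{\pi w}$. The norm from $\Q(\alpha)$ to $\Q$ of a nonzero coordinate of $z_\alpha$ is a nonzero integer. Hence $1\le\prod_{\alpha'}\abs{z_{\alpha'}}\le C\abs{\pi w}\abs{w}^{d-1}$.
\end{proof}

The next lemma allows Jordan blocks on $E^c$.

\begin{lemma}\label{neutral}
For $z\in E^c$, $G\ge2d$ and either choice of sign,
\[
\sum_{j=1}^{G-1}\abs{T^{\pm j}z}^2\ge cG\abs{z}^2.
\]
\end{lemma}
\begin{proof}
The characteristic polynomial of $T^{\pm i}$ on $E^c$ has all its roots on the unit circle. Its constant term has modulus one, and the absolute values of its coefficients add up to at most $2^d$. By the Cayley--Hamilton theorem, $\abs{z}^2\le4^d\sum_{l=1}^d\abs{T^{\pm il}z}^2$. Sum over $1\le i\le(G-1)/d$. There are at least $G/(2d)$ such values of $i$, and each exponent $il$ occurs at most $d$ times.
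\end{proof}

\subsection{Zeros of exponential sums}
We need only a weak bound for the number of zeros, which follows from the argument of Szemer\'edi's cube lemma.

\begin{lemma}\label{zeros}
Let $\psi(\ell)=\sum_{i=1}^ra_iz_i^{\ell}$, where $a_i,z_i\in\C\setminus\{0\}$ and no ratio $z_i/z_j$ with $i\ne j$ is a root of unity. Then $\psi$ has at most $4N^{1-2^{-r}}$ zeros in $\{1,\dots,N\}$.
\end{lemma}
\begin{proof}
For $r=1$ there are none. Let $r\ge2$ and let $Z$ be the number of zeros. For each $s\ge1$, the function $\psi(\ell+s)-z_r^s\psi(\ell)$ is a sum of the same kind with $r-1$ terms. It vanishes at $\ell$ whenever $\ell$ and $\ell+s$ are zeros of $\psi$. By induction, $\binom Z2\le N\cdot4N^{1-2^{1-r}}$. Hence $Z\le1+\sqrt8\,N^{1-2^{-r}}$.
\end{proof}

\section{Outline of the proof}
By \eqref{product}, a character $\xi$ decays slowly when its orbit under $T$ stays close to the origin of the torus most of the time. We call $\sum_j\norm{T^j\xi}^2$, taken over an interval of time, the \textit{cost} of the orbit on that interval.

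Lift the orbit to a fundamental cube and record the times at which a reduction modulo $\Z^d$ is needed. We call these times \textit{carries}. Each carry has a cost bounded from below. By Lemma \ref{liouville}, the carries during $L\asymp\log n$ steps determine $\xi$. A carry can be placed in at most $L$ ways, so $O(\log L)$ blocks of length $L$ make the sum \eqref{UBL} small. This gives Theorem \ref{theorem1}.

If $A$ has a hyperbolic factor, there are periodic orbits which make a single excursion of bounded cost in each period. The excursion can occur anywhere in the period, and this forces the factor $\log L$. If there is no hyperbolic factor, a group of carries leaves behind a nonzero component in $E^c$, which does not decay. A group isolated by long stretches without carries must therefore be expensive, and there are few such groups. This gives Theorem \ref{theorem2}.

When the neutral component is a single plane rotation, it can be nearly cancelled. Suppose an excursion leaves a neutral component of size $\delta$. At bounded cost we may wait up to $\delta^{-2}$ steps and then repeat the excursion with the opposite sign. By Dirichlet's theorem, a good choice of waiting time leaves a component of size about $\delta^3$. Thus the cost doubles while $\log(1/\delta)$ triples, which accounts for the exponent in Theorem \ref{theorem4}.

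\section{Proof of Theorem \ref{theorem1} and Theorem \ref{theorem2}}
Let $n$ be admissible and $\xi\in\Xi_n$. Since $T$ permutes $\Xi_n$, the point $T^j\xi$ is defined for every $j\in\Z$. Let $x_j$ be its representative in $[-1/2,1/2)^d$, so that $\abs{x_j}=\norm{T^j\xi}$. Put
\[
\omega_j=x_{j+1}-Tx_j\in\Z^d,\qquad S[a,b)=\sum_{a\le j<b}\abs{x_j}^2.
\]
The vectors $\omega_j$ belong to a fixed finite set, say of cardinality $R$. We call $j$ a \textit{carry} if $\omega_j\ne0$. In that case $1\le(1+\abs{T}^2)(\abs{x_j}^2+\abs{x_{j+1}}^2)$. Therefore
\begin{equation}\label{carrycost}
S[a,b)\ge c_2\,\#\{\text{carries }j:\ a\le j<b-1\},\qquad c_2=\frac1{2(1+\abs{T}^2)}.
\end{equation}

\subsection{Preliminary results}
\begin{lemma}\label{separation}
There exists $C_1\ge1$ such that, for $n\ge2$ and $L=\ceil{C_1\log n}$, the word $(\omega_0,\dots,\omega_{L-2})$ determines $\xi\in\Xi_n$. In particular, every $\xi\ne0$ has a carry in $[0,L-1)$.
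\end{lemma}
\begin{proof}
Suppose $\xi\ne\xi'$ give the same word and put $v=x_0-x_0'$. Then $nv$ is a nonzero integer vector, and both $v$ and $T^{L-1}v=x_{L-1}-x'_{L-1}$ have norm at most $\sqrt d$. Lemma \ref{liouville} and \eqref{rho} give $cn^{-d}\le\abs{\pi_uv}\le C\rho^{L}$, which is false for $C_1$ large. The last statement follows by comparison with $\xi'=0$.
\end{proof}

\begin{definition}
An index $j$ is \textit{$G$-quiet} if there is no carry in $[j-G,j+G)$.
\end{definition}

If two consecutive carries $p<p'$ satisfy $p'-p>2G$, then $p+G+1$ is $G$-quiet and lies in $(p,p']$.

\begin{lemma}\label{quiet}
Suppose $A$ has no hyperbolic factor. There exists $C_2\ge1$ with the following property. Define
\[
G_0=1,\qquad G_{r+1}=\ceil{\exp(C_22^rG_r)}.
\]
If $a<b$ are $G_r$-quiet and $[a,b)$ contains a carry, then $S[a,b)\ge c_22^r$.
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $r$ or $C_2$. For $r=0$ the claim is \eqref{carrycost}. Assume it for $r$, put $G=G_{r+1}$, and let $a<b$ be $G$-quiet. Let $p\le p'$ be the first and last carries in $[a,b)$, so that $a+G\le p$ and $p'<b-G$.

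If some $G_r$-quiet index $j$ lies in $(p,p']$, we apply the induction hypothesis to $[a,j)$ and to $[j,b)$, and we are done. Otherwise consecutive carries in $[a,b)$ are at distance at most $2G_r$. Suppose, for a contradiction, that $S[a,b)<c_22^{r+1}$. By \eqref{carrycost} there are fewer than $2^{r+1}$ carries in $[a,b)$, so
\[
D:=p'+1-p\le2^{r+2}G_r.
\]
For $0\le i\le G$ we have $x_{p-i}=T^{-i}x_p$ and $x_{p'+1+i}=T^ix_{p'+1}$, and for $i<G$ these indices lie in $[a,b)$. Lemma \ref{neutral} gives
\begin{equation}\label{smallcenter}
\abs{\pi_cx_p}+\abs{\pi_cx_{p'+1}}\le C\epsilon,\qquad\epsilon=(2^r/G)^{1/2}.
\end{equation}

Consider the integer vector
\[
w=x_{p'+1}-T^Dx_p=\sum_{j=p}^{p'}T^{p'-j}\omega_j.
\]
It satisfies $\abs{w}\le C\abs{T}^D$ and $\abs{\pi_cw}\le C\abs{T}^D\epsilon$. If $w\neq0$, Lemma \ref{liouville} yields
\[
G\le C2^r\abs{T}^{2dD}\le C2^r\exp\big(8d\log\abs{T}\cdot2^rG_r\big),
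\]
which is false for $C_2$ large. Hence $w=0$, and so
\[
x_p=T^Gx_{p-G}=T^{-D-G}x_{p'+1+G}.
\]
By \eqref{rho}, the stable and unstable components of $x_p$ are at most $C\rho^G$. Together with \eqref{smallcenter}, this gives $\abs{Tx_p}\le C(\epsilon+\rho^G)<1/2$ for $C_2$ large. Then $x_{p+1}=Tx_p$, contradicting the fact that $p$ is a carry.
\end{proof}

We record the growth of $G_r$. Clearly $G_r\ge2^r$, and $2^r\le2\log G_r$ for $r\ge1$. It follows that $G_{r+1}\le\exp(2C_2G_r^2)$. The numbers $U_r=8C_2G_r^2$ therefore satisfy $U_{r+1}\le U_re^{U_r/2}\le e^{U_r}$, whence
\begin{equation}\label{tower}
\log^*G_r\le r+C.
\end{equation}

\subsection{Conclusion}
Let $n$ be large and let $L$ be as in Lemma \ref{separation}.

\begin{proof}[Proof of Theorem \ref{theorem1}]
At most $(RL)^N$ words $(\omega_0,\dots,\omega_{L-2})$ have exactly $N$ carries. Lemmas \ref{fourier} and \ref{separation} and inequality \eqref{carrycost} give
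\[
4\Delta_n(mL+d)^2\le\sum_{N\ge1}\big(RLe^{-c_1c_2m}\big)^N.
\]
For $m=\ceil{(c_1c_2)^{-1}\log(RL^2)}$ the sum is at most $2/L$. Since $L\ge\log n$ and $mL+d=O(\log n\log\log n)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Let $r$ be the largest integer with $G_r\le\log L$, and put $G=G_r$. Since $G_{r+1}>\log L\ge\log\log n$, \eqref{tower} gives $r\ge\log^*n-C$. Also $2^r\le2\log\log L$.

Fix $\xi\in\Xi_n\setminus\{0\}$ and put $S=S[-L,2L)$. We claim that
\begin{equation}\label{atleast}
S\ge c_22^r.
\end{equation}
There is a carry in $[0,L-1)$. If each of $[-L,0]$ and $[L,2L]$ contains a $G$-quiet index, then \eqref{atleast} follows from Lemma \ref{quiet}. Otherwise, in one of these intervals every block of $2G$ consecutive indices contains a carry. This gives at least $\floor{(L-1)/(2G)}\ge2^r$ carries in $[-L,2L-1)$, and \eqref{carrycost} applies.

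Let $N\ge1$ be the number of carries in $[0,L-1)$. Divide them into \textit{clusters} by cutting between consecutive carries at distance greater than $2G$, and let $M\geq1$ be the number of clusters. There is a $G$-quiet index between any two consecutive clusters. Lemma \ref{quiet} and \eqref{atleast} give
\[
M\le2+\frac{S}{c_22^r}\le\frac{3S}{c_22^r}.
\]
Since also $S\ge c_2N$, we obtain $S\ge\frac{c_2}6(N+2^rM)$.

To specify a word with parameters $M$ and $N$, give the first position of each cluster. Then, for each carry, give the value of $\omega_j$ and either its distance to the preceding carry or the fact that it begins a cluster. So there are at most $L^M(3GR)^N$ such words. Apply Lemma \ref{fourier} with $3L$ in place of $L$, and make the change of variable $\xi\mapsto T^{-L}\xi$. With $c_3=c_1c_2/6$ we get
\[
4\Delta_n(3mL+d)^2\le\sum_{M\ge1}\big(Le^{-c_32^rm}\big)^M\sum_{N\ge1}\big(3GRe^{-c_3m}\big)^N.
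\]
Take $m=\ceil{c_3^{-1}(\log(6GR)+2^{1-r}\log L)}$. The two ratios are at most $1/L$ and $1/2$, so the right side is at most $2/L$. Finally, $\log G\le\log\log L$ and $2^r\le2\log\log L$, so
\[
m=O(2^{-r}\log L)=O\big(2^{-\log^*n}\log\log n\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theorem3} and Theorem \ref{theorem4}}
Let $f$ be the factor in the statement of either theorem. Choose a nonzero $v_0\in\Z^d$ with $f(T)v_0=0$. Put $\Lambda=\Z[T]v_0$ and let $W$ be its real span. The characteristic polynomial of $T$ on $W$ is $f$, and $T\Lambda=\Lambda$ if $f(0)=\pm1$. For $w\in W$ we write $w=w_s+w_c+w_u$ for its three components.

In Theorem \ref{theorem3} we have $W\cap E^c=0$. In Theorem \ref{theorem4} we identify the plane $W\cap E^c$ with $\C$ in such a way that $T$ acts as multiplication by a root $\beta$ of $f$ with $\abs\beta=1$.

\subsection{Preliminary results}
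We first show that a cheap periodic orbit, concentrated in a short part of its period, slows down the walk.

\begin{prop}\label{secondmoment}
For every $\tau>0$ there exists $c>0$ with the following property. Suppose that for an infinite sequence of integers $k$ we are given an admissible $n$, a number $K\in[1,\log k]$, and a nonzero $\xi\in\Xi_n$ with $T^k\xi=\xi$, such that
\begin{enumerate}
\item[(a)] $\abs{\hmu(T^j\xi)}\ge\tau$ for all $j$;
\item[(b)] $\sum_{j=0}^{k-1}\norm{T^j\xi}^2\le K$;
\item[(c)] $\sum_{k^{3/4}\le j\le k-k^{3/4}}\norm{T^j\xi}^2\le k^{-1/2}$.
\end{enumerate}
Then $n\to\infty$ and $\Delta_n\big(k\floor{c\log k/K}\big)\to1$ along this sequence.
\end{prop}
\begin{proof}
Let $k$ be large. Put $s=\ceil{3k^{3/4}}$ and $J=\floor{k/s}\ge k^{1/5}$, and let $\zeta_a=T^{as}\xi$ for $0\le a<J$. If $a\ne a'$, then for each $j$ at least one of $j+as$ and $j+a's$ lies, modulo $k$, in the range of (c). By the Cauchy--Schwarz inequality,
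\begin{equation}\label{overlap}
\sum_{j=0}^{k-1}\norm{T^j\zeta_a}\,\norm{T^j\zeta_{a'}}\le\delta:=2K^{1/2}k^{-1/4}.
\end{equation}
The orbit of $\xi$ has a carry, since otherwise $T^kx_0=x_0\ne0$ in $\R^d$. So the sum in (b) is at least $c_2$. As $\delta\to0$, \eqref{overlap} shows that the $\zeta_a$ are distinct. In particular $n^d\ge J\to\infty$.

Put $\Phi=\prod_{j=0}^{k-1}\hmu(T^j\xi)$. By (a), (b) and \eqref{covariance}, we have $\abs{\Phi}^2\ge e^{-C_3K}$ with $C_3=C_3(\mu,\tau)$. Let $m=\floor{\log k/(10C_3K)}$ and $t=mk$. Then
\[
J\abs{\Phi}^{2m}\ge k^{1/10},\qquad m\delta\longrightarrow0.
\]
By \eqref{product}, $\E\,e(\langle\zeta_a,X_t\rangle)=\Phi^m$ for every $a$. For $a\ne a'$, conditions (a), \eqref{covariance} and \eqref{overlap} give
\[
\E\,e(\langle\zeta_a-\zeta_{a'},X_t\rangle)
=\abs{\Phi}^{2m}\prod_{j=0}^{k-1}\Big(1+O\big(\norm{T^j\zeta_a}\,\norm{T^j\zeta_{a'}}\big)\Big)^m
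=\abs{\Phi}^{2m}\big(1+O(m\delta)\big).
\]

Let $F(x)=\sum_ae(\langle\zeta_a,x\rangle)$. Then $F(X_t)$ has mean $J\Phi^m$ and variance at most
\[
J+O(m\delta)J^2\abs{\Phi}^{2m}=o\big(J^2\abs{\Phi}^{2m}\big).
\]
Hence the set $\{\abs{F}\ge J\abs{\Phi}^m/2\}$ contains $X_t$ with probability tending to $1$. Under the uniform law $\abs{F}^2$ has mean $J$, so the same set has uniform measure at most $4/(J\abs{\Phi}^{2m})\to0$.
\end{proof}

The next lemma is used to verify (a).

\begin{lemma}\label{goodvector}
Under the hypotheses of Theorem \ref{theorem3} or Theorem \ref{theorem4}, there exist $\tau>0$ and a nonzero $v\in\Lambda$ such that $w=(I-T)v$ satisfies
\[
\abs{\hmu(T^jw_s)}\ge2\tau,\qquad\abs{\hmu(T^jw_u)}\ge2\tau\qquad\text{for all }j\in\Z.
\]
\end{lemma}
\begin{proof}
If $\hmu$ has no zeros, take $v=v_0$ and use compactness of the torus. Otherwise $f(0)=\pm1$, so $T^j\Lambda=\Lambda$ for all $j\in\Z$.

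Let $N$ be large. There is a nonzero $v'\in\Lambda$ with $\abs{v'}\le CN^2$ and $\abs{v'_c}\le CN^{-2}$. In the hyperbolic case take $v'=v_0$. In the other case $\Lambda$ has rank at least $4$. The vectors with coordinates in $[0,N^2]$ in a fixed basis of $\Lambda$ number more than $N^8$, and their neutral components lie in a square of side $CN^2$. Divide this square into $N^8$ equal cells and take the difference of two vectors whose components lie in the same cell.

Fix a positive integer $\nu$ such that $\nu\pi_s$ and $\nu\pi_u$ have algebraic integer entries. Put $w'=\nu(I-T)v'$ and consider $w=\ell w'$ for $1\le\ell\le N$. Then $\abs{w}\le CN^3$ and $\abs{T^jw_c}\le C/N$ for all $j$. Since $T^jw\in\Z^d$,
\begin{equation}\label{congruences}
T^jw_s\equiv-T^j(w_u+w_c),\qquad T^jw_u\equiv-T^j(w_s+w_c)\pmod{\Z^d}.
\end{equation}
By \eqref{rho} and \eqref{congruences}, for $\abs{j}\ge C\log N$ both $T^jw_s$ and $T^jw_u$ are within $C/N$ of $\Z^d$. At these points $\abs{\hmu}\ge1/2$.

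It remains to choose $\ell$ so that $\hmu(\ell x)\ne0$ for each of the $O(\log N)$ vectors $x=T^jw'_s$ and $x=T^jw'_u$ with $\abs j<C\log N$. We have $\hmu(\ell x)=\sum_b\mu(b)z_b^{\ell}$, where $z_b=e(\langle b,x\rangle)$. The coordinates of $x$ are algebraic integers, because $T^jw'\in\nu\Z^d$. If $z_b/z_{b'}$ is a root of unity, then $\langle b-b',x\rangle$ is a rational algebraic integer, so $z_b=z_{b'}$. After collecting equal terms, whose coefficients are positive, Lemma \ref{zeros} applies. Each $x$ thus excludes at most $4N^{1-2^{-r}}$ values of $\ell$, where $r=\#\operatorname{supp}\mu$. For large $N$ some value of $\ell$ remains, and we take $v=\ell\nu v'$.
\end{proof}

Fix $v$, $w$ and $\tau$ as in Lemma \ref{goodvector}. Define
\[
y_j=\begin{cases}T^jw_s&\text{if }j\ge0,\\-T^jw_u&\text{if }j<0.\end{cases}
\]
Then $\abs{y_j}\le C\rho^{\abs j}$. Let $M_0$ be the product of the numbers $p\prod_{i=1}^d(p^i-1)$ over the primes $p$ dividing $h\det A$.

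\begin{lemma}\label{periodic}
Let $k>1$ with $k\equiv1\pmod{M_0}$. Define a $k$-periodic sequence in $W$ by
\[
u_j=T^j(I-T^k)^{-1}w\qquad(0\le j<k).
\]
There exists an admissible $n\le C^k$ such that $u_j\in\frac1n\Z^d$ for all $j$. Moreover, for all $j\in\Z$,
\[
u_{j+1}\equiv Tu_j\pmod{\Z^d},\qquad(\pi_s+\pi_u)u_j=\sum_{a\in\Z}y_{j+ak}.
\]
\end{lemma}
\begin{proof}
Put $\Sigma(x)=1+x+\dots+x^{k-1}$ and let $n$ be the absolute value of the resultant of $f$ and $\Sigma$. Then $1\le n\le C^k$, and $n=Pf+Q\Sigma$ for some $P,Q\in\Z[x]$. Hence $u_0=\Sigma(T)^{-1}v=Q(T)v/n$, and all $u_j$ lie in $\frac1n\Z^d$.

Suppose that a prime $p$ divides both $n$ and $h\det A$. Then $f$ and $\Sigma$ have a common root $\alpha\in\F_{p^i}$ for some $i\le d$. We have $\alpha^k=1$, and $k\equiv1\pmod{p^i-1}$ gives $\alpha=1$. But $\Sigma(1)=k\equiv1\pmod p$, a contradiction. So $n$ is admissible.

The difference $u_{j+1}-Tu_j$ equals $w$ if $k$ divides $j+1$, and $0$ otherwise. The last formula follows by expanding $(I-T^k)^{-1}$ as $\sum_{a\ge0}T^{ak}$ on $E^s$ and as $-\sum_{a\ge1}T^{-ak}$ on $E^u$.
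\end{proof}

For a polynomial $g=\sum_l\sigma_lx^l$, write $g_{\le j}=\sum_{l\le j}\sigma_lx^l$.

\begin{lemma}\label{polynomials}
Let $\abs\beta=1$, with $\beta$ not a root of unity, and let $\eta>0$. There exist positive integers $q_0,q_1,\dots$ and $Y_1,Y_2,\dots$ such that the polynomials
\[
g_i(x)=\prod_{l=0}^{i-1}(1-x^{q_l})\qquad(i\ge1),
\]
of degree $D_i$, have the following properties:
\begin{enumerate}
\item[(i)] $q_0\ge1/\eta$, and $q_i\ge D_i+q_0$ for $i\ge1$;
\item[(ii)] $\abs{g_i(\beta)}\le1/Y_i$ and $\sum_{i\ge1}1/Y_i\le\eta$;
\item[(iii)] $Y_i\ge2^{3^i}$, and $D_i\le Y_i^{7/10}$ for large $i$;
\item[(iv)] $\sum_{0\le j<D_i}\abs{(g_i)_{\le j}(\beta)}^2\le C(\beta,\eta)\,2^i$.
\end{enumerate}
\end{lemma}
The proof is given in the Appendix.

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{theorem3}]
Let $k\equiv1\pmod{M_0}$ be large. Take $n$ and $(u_j)$ from Lemma \ref{periodic}, and let $\xi$ be the class of $u_0$, so that $T^j\xi\equiv u_j$. Since $W\cap E^c=0$,
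\[
u_j=y_j+O(\rho^{k/2})\qquad(\abs j\le k/2).
\]
The vector $u_{\floor{k/2}}$ is nonzero and has norm less than $1$, so $\xi\ne0$. Condition (a) of Proposition \ref{secondmoment} follows from Lemma \ref{goodvector} and the uniform continuity of $\hmu$. Condition (b) holds with $K$ constant, and the sum in (c) is $O(\rho^{k^{3/4}})$. Therefore $\Delta_n(k\floor{c\log k})\to1$. As $\log n\le Ck$ and $\Delta_n$ is non-increasing, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem4}]
Apply Lemma \ref{polynomials} with a small $\eta>0$, to be fixed below. Let $i$ be large and write $g=g_i=\sum_l\sigma_lx^l$ and $D=D_i$. By (i), $g$ has exactly $2^i$ nonzero coefficients, all equal to $\pm1$, and its exponents are at mutual distance at least $q_0$.

For every $k$ we have $\abs{1-\beta^k}+\abs{1-\beta^{k+M_0}}\ge\abs{1-\beta^{M_0}}>0$. So we can choose $k\equiv1\pmod{M_0}$ in $[Y_i,Y_i+2M_0]$ with $\abs{1-\beta^k}\ge\frac12\abs{1-\beta^{M_0}}$. By (ii) and (iii),
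\begin{equation}\label{sizes}
\abs{g(\beta)}\le2/k,\qquad D\le k^{7/10},\qquad2^i\le C(\log k)^{1-\gamma}.
\end{equation}
Take $n$ and $(u_j)$ from Lemma \ref{periodic}, and put
\[
z_j=\sum_l\sigma_lu_{j-l}.
\]
This sequence is $k$-periodic, lies in $\frac1n\Z^d$, and satisfies $z_{j+1}\equiv Tz_j$ modulo $\Z^d$. Let $\xi\in\Xi_n$ be the class of $z_0$. We verify the hypotheses of Proposition \ref{secondmoment}.

Let $\mathcal E$ be the set of exponents of $g$ together with their translates by $k\Z$, and extend $\sigma_l$ periodically. For large $i$, the elements of $\mathcal E$ are still at mutual distance at least $q_0$. By Lemma \ref{periodic},
\begin{equation}\label{hyppart}
(\pi_s+\pi_u)z_j=\sum_{l\in\mathcal E}\sigma_ly_{j-l}.
\end{equation}
For the neutral part, put $u=w_c/(1-\beta^k)$ and let $0\le j<k$. Then $\pi_cu_{j-l}$ equals $\beta^{j-l}u$ for $0\le l\le j$, and $\beta^{j-l+k}u$ for $j<l\le D$. Hence
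\begin{equation}\label{cenpart}
\pi_cz_j=\beta^jg_{\le j}(\beta^{-1})w_c+\beta^{j+k}g(\beta^{-1})u
=\beta^jg_{\le j}(\beta^{-1})w_c+O(1/k).
\end{equation}
Here we used \eqref{sizes} and the fact that a real polynomial has the same modulus at $\beta$ and at $\beta^{-1}$.

\textit{Conditions (b) and (c).} By Young's inequality on $\Z/k\Z$, the squares of the norms of \eqref{hyppart} add up to at most $C2^i$ over a period. The same holds for \eqref{cenpart}, by (iv) and \eqref{sizes}. So (b) holds with $K=C(\log k)^{1-\gamma}$. For $k^{3/4}\le j\le k-k^{3/4}$ we have $g_{\le j}=g$, and $j$ is at distance at least $k^{3/4}-k^{7/10}$ from $\mathcal E$. Thus $\abs{z_j}\le C/k$ in this range, which gives (c). For such $j$ we also have $z_j=T^jg(T^{-1})u_0$. This vector is nonzero because the roots of $g$ are roots of unity. Hence $\xi\ne0$.

\textit{Condition (a).} Fix $0\le j<k$ and let $l$ be an element of $\mathcal E$ nearest to $j$. By \eqref{hyppart},
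\[
(\pi_s+\pi_u)z_j=\sigma_ly_{j-l}+O(\rho^{q_0/2}).
\]
By (i), the exponents of $g$, taken in increasing order, form consecutive pairs $l_1$, $l_2=l_1+q_0$ with $\sigma_{l_2}=-\sigma_{l_1}$. Consider an initial part of $g$ made of complete pairs. Writing the number of pairs in base two expresses it as a sum of polynomials $\pm x^ag_{i'}$ with distinct $i'\ge1$. By (ii), its value at $\beta^{-1}$ has modulus at most $\eta$.

If $j$ lies in none of the intervals $[l_1,l_2)$, then \eqref{cenpart} gives $\pi_cz_j=O(\eta+1/k)$. If $j\in[l_1,l_2)$, then, since $\abs{1-\beta^{q_0}}\le\eta$,
\[
\pi_cz_j=\sigma_{l_1}T^{j-l_1}w_c+O(\eta+1/k)=-\sigma_{l_2}T^{j-l_2}w_c+O(\eta+1/k),
\]
and $l$ is $l_1$ or $l_2$. Therefore, up to an error $O(\rho^{q_0/2}+\eta+1/k)$, the vector $z_j$ is one of
\[
\sigma_ly_{j-l},\qquad\sigma_{l_1}T^{j-l_1}(w_s+w_c),\qquad-\sigma_{l_2}T^{j-l_2}(w_u+w_c).
\]
By \eqref{congruences}, each of these is congruent modulo $\Z^d$ to $\pm T^aw_s$ or $\pm T^aw_u$ for some $a\in\Z$. The constant in the error does not depend on $\eta$, and $q_0\ge1/\eta$. So we may fix $\eta$ small enough that Lemma \ref{goodvector} gives $\abs{\hmu(z_j)}\ge\tau$ for all $j$ and all large $i$.

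Proposition \ref{secondmoment} now yields $\Delta_n(k\floor{c(\log k)^\gamma})\to1$ as $i\to\infty$. Since $\log n\le Ck$, the theorem follows.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{polynomials}]
Write $\beta=e(\theta)$, with $\theta$ irrational. For an integer $N\ge1$, let $p(N)$ be the integer in $[1,N]$ minimizing $\norm{p\theta}$. The function $p(N)$ is non-decreasing and tends to infinity. By Dirichlet's theorem, $\norm{p(N)\theta}\le1/N$.

Let $\kappa\ge1$ be a large integer and define
\[
Y_i=2^{3^i\kappa+i+3},\qquad N_i=2^{-i}Y_i^2\quad(i\ge1),\qquad N_0=8Y_1.
\]
The sequence $(N_i)_{i\ge0}$ is increasing. Put $q_i=2^ip(N_i)$ for $i\ge0$. For $\kappa$ large we have $q_0\ge1/\eta$ and $\sum1/Y_i\le\eta$. For $i\ge1$,
\[
D_i=\sum_{l<i}2^lp(N_l)\le(2^i-1)\,p(N_{i-1}),
\]
so $q_i-D_i\ge p(N_i)\ge q_0$. This proves (i). It also shows that $D_1\le8Y_1$ and that $D_i\le2Y_{i-1}^2$ for $i\ge2$. Since $\log Y_{i-1}/\log Y_i\to1/3$, we obtain (iii).

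We have $\abs{1-\beta^{q_i}}\le2\pi\,2^i/N_i$. In particular $\abs{g_1(\beta)}\le1/Y_1$. If $\abs{g_i(\beta)}\le1/Y_i$, then
\[
\abs{g_{i+1}(\beta)}\le2\pi\,4^iY_i^{-3}=2\pi\cdot2^{-3^{i+1}\kappa-i-9}\le1/Y_{i+1}.
\]
This proves (ii).

Let $V_i$ be the sum in (iv), and put $\lambda_i=\sqrt{D_i}/Y_i$. The bounds on $D_i$ give $\lambda_i\le2^{-i}$. Recall that $g_{i+1}=g_i-x^{q_i}g_i$ with $q_i>D_i$. We split $V_{i+1}$ into three ranges. The range $0\le j<D_i$ contributes $V_i$. In the range $D_i\le j<q_i$ the truncation equals $g_i$, so the contribution is at most $q_iY_i^{-2}\le1$. In the range $q_i\le j<q_i+D_i$ the value of the truncation is
\[
g_i(\beta)-\beta^{q_i}(g_i)_{\le j-q_i}(\beta).
\]
By the triangle inequality in $\ell^2$, this range contributes at most
\[
\big(\lambda_i+\sqrt{V_i}\big)^2\le(1+\lambda_i)V_i+2.
\]
Altogether $V_{i+1}+3\le(2+2^{-i})(V_i+3)$. Since $V_1=q_0$ and $\prod_i(1+2^{-i-1})$ converges, (iv) follows.
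\end{proof}

\end{document}
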